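\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Stationary measures from the minimum principle]
{Stationary measures of co-compact actions from the minimum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alhalimi, Hutchcroft, Pan, Tamuz and Zheng proved that a nondegenerate,
finitely supported random walk on a group has a nonzero stationary Radon
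measure on each locally compact Hausdorff space on which the group acts
co-compactly. We give a short, direct proof, which combines the Hahn--Banach
theorem with the fact that a compactly supported continuous function attains
its minimum. Their stationary version of Tarski's theorem follows as a
corollary. We also show by example that finite support cannot be omitted from
either result.
\end{abstract}

\maketitle

\section{Introduction}

Fix a finitely generated group $\Gamma$ and a probability measure $\mu$ on it.
Unless stated otherwise, $\mu$ has finite support and is \emph{nondegenerate}:
each element of $\Gamma$ is a product of elements of $\supp\mu$. We consider
actions of $\Gamma$ by homeomorphisms of a nonempty, locally compact Hausdorff
space $X$. Such an action is \emph{co-compact} if some compact set meets every
orbit.

A measure $\lambda$ on $X$ is \emph{$\mu$-stationary} if
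$\lambda=\sum_g\mu(g)\,g\lambda$. For compact $X$ one finds such a measure as
a fixed point in the compact convex set of probability measures. For
noncompact $X$ mass can escape to infinity, and one has to allow infinite
Radon measures. Kellerhals, Monod and R{\o}rdam~\cite{KMR} showed that
co-compactness guarantees a nonzero \emph{invariant} Radon measure exactly for
the supramenable groups. Alhalimi, Hutchcroft, Pan, Tamuz and
Zheng~\cite{AHPTZ} showed that for stationary measures no such restriction is
needed.

\begin{maintheorem}[\cite{AHPTZ}]
\label{thm:radon}
If the action of $\Gamma$ on $X$ is co-compact, then $X$ carries a
$\mu$-stationary Radon measure $\lambda\neq0$.
\end{maintheorem}

They deduce this from the following counterpart of Tarski's theorem on
non-paradoxical sets.

\begin{maintheorem}[\cite{AHPTZ}]
\label{thm:subsets}
If $\emptyset\neq A\subseteq\Gamma$, then $M(A)=1$ for some finitely additive,
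$\mu$-stationary $M\colon2^\Gamma\to[0,\infty]$.
\end{maintheorem}

The argument of~\cite{AHPTZ}, which is the only earlier proof we know of,
builds $M$ as a limit point in the space of finitely additive measures. It
requires two different constructions, according to whether the Green function
is summable over $A$. In the summable case it uses comparison bounds for
translates of the Green function, and a specially chosen sequence of translates
along which the error in stationarity disappears. A second stage integrates
against $M$ and transports the result to $X$ along an orbit.

We prove Theorem~\ref{thm:radon} directly on $X$, with no Green function, no
approximately stationary measures, no finitely additive measures and no
division into cases. Let $P$ be the Markov operator of the walk, and let
$\varphi\geq0$ be a compactly supported continuous function that does not
vanish identically on any orbit. A stationary measure giving $\varphi$
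integral one must give $t\varphi+u-Pu$ integral $t$, for every compactly
supported continuous $u$. So such a function had better not be nonnegative
when $t<0$, and we verify this by looking at a point where $u$ is smallest.
The Hahn--Banach theorem shows that there is no other obstruction.
Theorem~\ref{thm:subsets} is then obtained by taking $X$ to be an open subset
of the Stone--\v{C}ech compactification of $\Gamma$.

This way of using the Hahn--Banach theorem is classical for invariant means
(see Greenleaf~\cite{Greenleaf}), and the inequality we verify is a stationary
relative of Rosenblatt's translate property~\cite{Rosenblatt,Monod}. The
passage from Theorem~\ref{thm:radon} to Theorem~\ref{thm:subsets} is borrowed
from the invariant case~\cite[Proposition~2.6]{KMR}. Related existence
theorems for Markov chains are due to Harris~\cite{Harris}, for transient
chains on countable sets, and to Lin~\cite{Lin}, for conservative chains on
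locally compact spaces. Our proof does not rely on any of these results.

\subsection{Necessity of the finite support assumption}

It is suggested in~\cite{AHPTZ} that both theorems may extend to infinitely
supported measures, and that there may be a version for locally compact
groups. Our proof gives Theorem~\ref{thm:radon} for compactly supported
measures on locally compact groups (Remark~\ref{rem:lc}). The extension to
infinite support, on the other hand, is false.

\begin{proposition}
\label{prop:infinite}
On the Baumslag--Solitar group $\mathrm{BS}(1,2)$ there is a nondegenerate
probability measure with a finite exponential moment for which the conclusions
of Theorems~\ref{thm:radon} and~\ref{thm:subsets} both fail.
\end{proposition}

This example plays no part in the proofs of the two theorems.

\subsection{Open questions}

The measure in Proposition~\ref{prop:infinite} has a strong drift. We do not
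know whether Theorem~\ref{thm:radon} holds for every symmetric nondegenerate
measure, regardless of its support.

\section{Definitions}

Let $C_c(X)$ be the vector space of compactly supported continuous functions
$X\to\R$, ordered pointwise. We put no topology on it. Every $u\in C_c(X)$
attains its minimum, because $u(X)$ is either $u(\supp u)$ or
$u(\supp u)\cup\{0\}$, and so is compact.

The Markov operator and its powers are given by
\[
  [Pf](x)=\sum_g\mu(g)f(gx),\qquad [P^nf](x)=\sum_g\mu^{(n)}(g)f(gx),
\]
where $\mu^{(n)}$ is the $n$th convolution power of $\mu$. The operator $P$
preserves order, and it maps $C_c(X)$ to itself since $\supp\mu$ is finite.

For a finitely or countably additive measure $\lambda$ on a $\Gamma$-space we
write $[\mu*\lambda](E)=\sum_g\mu(g)\lambda(g^{-1}E)$, so that stationarity
reads $\mu*\lambda=\lambda$. A \emph{Radon measure} is a Borel measure that is
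finite on compact sets, outer regular, and inner regular on open sets. If
$\lambda$ is Radon then so is the finite sum $\mu*\lambda$, and
\begin{equation}
\label{eq:dual}
  \int f\,\dd(\mu*\lambda)=\int Pf\,\dd\lambda
  \qquad\text{for all }f\in C_c(X).
\end{equation}

We use two textbook theorems~\cite[Theorems~5.6 and~7.2]{Folland}. By the
\emph{Hahn--Banach theorem}, if $p$ is a real-valued, subadditive, positively
homogeneous function on a real vector space, then there is a linear functional
$I\leq p$. By the \emph{Riesz representation theorem}, each positive linear
functional on $C_c(X)$ is integration against a unique Radon measure.

\section{Proofs}

\subsection{Proof of Theorem~\ref{thm:radon}}

Let $K$ be a compact set that meets every orbit. By Urysohn's lemma there is a
$\varphi\in C_c(X)$ with $\varphi\geq1_K$. Fix any such $\varphi$ and put
\[
  \varphi_n=\varphi+P\varphi+\cdots+P^{n-1}\varphi.
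\]
Given $x\in X$, there is a $g$ with $gx\in K$, and by nondegeneracy a $k$ with
$\mu^{(k)}(g)>0$. Then $[P^k\varphi](x)>0$. Therefore
\begin{equation}
\label{eq:cover}
  \text{the open sets }\{\varphi_n>0\}\text{ increase to }X.
\end{equation}

\begin{lemma}
\label{lem:main}
For $f\in C_c(X)$ let
\[
  T(f)=\{t\in\R\,:\,f\leq t\varphi+u-Pu\text{ for some }u\in C_c(X)\}.
\]
Then $T(f)$ is nonempty, and $T(0)\subseteq[0,\infty)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cover}, some $\varphi_n$ is positive on the compact set
$\supp f$, and so $f\leq c\varphi_n$ for some $c>0$. The functions
$\varphi,P\varphi,P^2\varphi,\ldots$ are all congruent modulo the subspace
$\{u-Pu:u\in C_c(X)\}$. Hence $c\varphi_n$ is congruent to $cn\varphi$, and
$cn\in T(f)$.

Now suppose that $0\leq t\varphi+u-Pu$. Applying $1+P+\cdots+P^{n-1}$ gives
\[
  P^nu-u\leq t\varphi_n.
\]
Let $x$ be a point where $u$ attains its minimum. The left side is nonnegative
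at $x$, since $[P^nu](x)$ is an average of values of $u$. By
\eqref{eq:cover} we can choose $n$ with $\varphi_n(x)>0$, and so $t\geq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:radon}]
Let $p(f)=\inf T(f)$. Adding and scaling inequalities shows that
$T(f)+T(f')\subseteq T(f+f')$, and that $T(cf)=cT(f)$ for $c>0$. By
Lemma~\ref{lem:main} the sets $T(f)$ and $T(-f)$ are nonempty and their sum
lies in $[0,\infty)$, so $p(f)$ is finite. Thus $p$ is real-valued,
subadditive and positively homogeneous, and there is a linear functional
$I\leq p$ on $C_c(X)$. In other words,
\[
  f\leq t\varphi+u-Pu\quad\Longrightarrow\quad I(f)\leq t.
\]
Taking $f\leq0$ with $t=0$ and $u=0$ shows that $I$ is positive. The cases of
equality $f=\pm\varphi$ and $f=\pm(u-Pu)$ show that $I(\varphi)=1$ and that
$I(Pu)=I(u)$ for all $u$. So the Radon measure $\lambda$ representing $I$
satisfies $\int\varphi\,\dd\lambda=1$. By \eqref{eq:dual} the measure
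$\mu*\lambda$ also represents $I$, and hence $\mu*\lambda=\lambda$.
\end{proof}

\begin{remark}
\label{rem:lc}
Let a locally compact group act on $X$ jointly continuously and co-compactly,
and let $\mu$ be a Radon probability measure whose support $S$ is compact and
generates a dense subsemigroup. Then $[Pf](x)=\int f(gx)\,\dd\mu(g)$ is
continuous and supported in $S^{-1}\supp f$, so $P$ preserves $C_c(X)$. For
each $x$ the nonempty open set $\{g:\varphi(gx)>0\}$ contains a product of
elements of $S$, say $k$ of them. Since $f(sx)>0$ implies $[Pf](x)>0$ for
$s\in S$ and $0\leq f\in C_c(X)$, it follows that $[P^k\varphi](x)>0$. Thus
\eqref{eq:cover} holds, and the same proof gives a nonzero Radon measure with
$\int Pf\,\dd\lambda=\int f\,\dd\lambda$ for all $f\in C_c(X)$.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:subsets}}

Let $\beta\Gamma$ be the compact Hausdorff space of ultrafilters on $\Gamma$,
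on which $\Gamma$ acts by left translation. For $E\subseteq\Gamma$ let
$\overline E$ be the compact open set of ultrafilters containing $E$. The map
$E\mapsto\overline E$ respects finite unions, disjointness and translations.

\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
The set $X=\bigcup_g g\overline A$ is nonempty, invariant and open in
$\beta\Gamma$, and hence locally compact. The compact set $K=\overline A$
meets each of its orbits. The proof of Theorem~\ref{thm:radon}, with
$\varphi=1_K$, gives a $\mu$-stationary Radon measure $\lambda$ on $X$ with
$\lambda(\overline A)=1$. Then $M(E)=\lambda(\overline E\cap X)$ is finitely
additive and $\mu$-stationary, and $M(A)=1$.
\end{proof}

\subsection{Necessity of finite support}

We reduce stationarity to a countable system of linear equations with no
nonzero nonnegative solution, in the spirit of Derman's Markov chains without
stationary measures~\cite{Derman}. We use the weights
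\[
  w_k=2^{-k}(k+1)^{-2},\qquad k\geq0,
\]
which are of a type familiar from the study of convolution tails~\cite{CNW}.
Their sum $W$ is less than $2$. If $n+k=j$, then one of $n+1$ and $k+1$
exceeds $(j+1)/2$, and so
\begin{equation}
\label{eq:conv}
  \sum_{n+k=j}w_nw_k\leq8w_j\sum_{k\geq0}(k+1)^{-2}\leq16w_j.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:infinite}]
Realize $\Gamma=\mathrm{BS}(1,2)$ as the group of affine maps of the $2$-adic
field $\Q_2$ generated by $x\mapsto2x$ and $x\mapsto x+1$. The action is
co-compact, because $\Q_2=\Z[1/2]+\Z_2$. Let
\[
  a(x)=\frac{x-1}{2},\qquad a'(x)=\frac{x+2}{2},\qquad b(x)=2x,
\]
and define
\[
  \mu=\Bigl(1-\frac{W}{64}\Bigr)\frac{\delta_a+\delta_{a'}}{2}
      +\frac1{64}\sum_{k\geq0}w_k\delta_{b^k}.
\]
This probability measure has a finite exponential moment, as $w_k\leq2^{-k}$.
The semigroup generated by its support contains $ba$ and $ba'$, which are the
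translations by $-1$ and $2$. It therefore contains all integer translations,
as well as $b$ and $b^{-1}\colon x\mapsto a(x+1)$. So $\mu$ is nondegenerate.

Let $\lambda$ be a finitely additive, $\mu$-stationary measure on the Borel
sets of $\Q_2$ with $\lambda(\Z_2)<\infty$. For $n\geq0$ put $K_n=2^{-n}\Z_2$
and $m_n=\lambda(K_n)$. We claim that every $m_n$ is zero.

The preimage of $K_n$ under $b^k$ is $K_{n+k}$. Its preimages under $a$ and
$a'$ both equal $K_{n-1}$ if $n\geq1$, and they partition $K_0$ if $n=0$.
Setting $m_{-1}=m_0/2$, stationarity gives
\begin{equation}
\label{eq:rec}
  m_n=\Bigl(1-\frac{W}{64}\Bigr)m_{n-1}+\frac1{64}\sum_{k\geq0}w_km_{n+k},
  \qquad n\geq0.
\end{equation}
The case $n=0$ shows that $H=\sum_{k\geq0}w_km_k$ is finite. Since $w_0=1$,
$w_1=1/8$ and $w_{n+1}\leq w_n/2$, we have
\[
  \sum_{n\geq0}w_nm_{n-1}=\frac58m_0+\sum_{n\geq1}w_{n+1}m_n\leq\frac58H.
\]
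Multiply \eqref{eq:rec} by $w_n$ and sum over $n$. Using \eqref{eq:conv} we
get $H\leq\frac58H+\frac14H$. Thus $H=0$, which proves the claim.

Since the sets $K_n$ cover $\Q_2$, every $\mu$-stationary Radon measure on
$\Q_2$ is zero. Next, let $A=\{g\in\Gamma:g(0)\in\Z_2\}$, which contains the
identity. If $M$ were a finitely additive, $\mu$-stationary measure on
$\Gamma$ with $M(A)=1$, then its image under the equivariant map
$g\mapsto g(0)$ would be stationary with $m_0=1$, contrary to the claim.
\end{proof}

\end{document}
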